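# A short proof that Watanabe's theta diffeomorphism generates the (1,2)-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay and Kosanović proved that Watanabe's theta diffeomorphism of $S^4$ is isotopic to the Gay–Hartman generator of the $(1,2)$-subgroup, which has order at most two. We give a short proof that needs no diagrams. A barbell twist on an unlink in $S^4$ is determined by counting, modulo 2, pairs of letters in the word read by its bar. This count yields both the equality and the Gay–Hartman theorem.

## 1. Introduction

The group $\operatorname{Mod}(S^4)=\pi_0\operatorname{Diff}^+(S^4)$ is abelian, and we write it additively. Its subgroup $\operatorname{Mod}^{1,2}(S^4)$ consists of the classes that are pseudoisotopic to the identity through a Cerf family with critical points of index 1 and 2 only. Let $\operatorname{wat}(\Theta)$ be Watanabe's theta class [W]. Let $\mathcal H(\alpha(i))$, $i\ge1$, be the classes obtained by surgery on the Budney–Gabai loops $\alpha(i)$ of circles in $S^1\times S^3$ [BG, G1]. Both constructions are recalled in §2.

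**Theorem.** *We have $\operatorname{wat}(\Theta)=\mathcal H(\alpha(1))$. This class has order at most 2 and generates $\operatorname{Mod}^{1,2}(S^4)$. In particular, $\operatorname{wat}(\Theta)$ is trivial if and only if $\operatorname{Mod}^{1,2}(S^4)$ is trivial.*

**Previous work.** This is the main theorem of Gay [G2]. He proves the equality by a sequence of diagrams, with three rounds of splitting spheres and two rounds of slides over moving handles. Kosanović [K] obtained the equality from a formula valid in all 4-manifolds, using grasper families and Dax invariants.

The second sentence of the theorem is due to Gay and Hartman [GH], and [G2] quotes it. Its proof uses isotopies of Montesinos twins and a computation of the Budney–Gabai invariant $W_2$. Gabai and Hartman [GaH] recently reproved the bound on the order by Cerf theory. Nontriviality of the class has been announced in [GGH], and [KPT] proves that $\operatorname{Mod}(S^4)\neq0$ using a different class. We use neither result.

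**What is new.** Our contribution is the proof, which has two steps.

1. We cut *both* spheres of a barbell into small pieces. This gives a parity formula (Proposition 2) and hence the Gay–Hartman theorem.
2. We split the spinning sphere of Watanabe's construction once and change basis in a free group. This writes $\operatorname{wat}(\Theta)$ as a sum of two barbell twists on one unlink. Their bars read the empty word and a commutator, whose parities are 0 and 1.

No handle is slid over a moving handle, and neither the Dax invariant nor $W_2$ is computed. Beyond standard differential topology, the only result we quote is the following. It is needed only for the word "generates", and it is also the starting point of [GH].

**Fact** ([G1], building on [BG]; see [GH, §2]). *The classes $\mathcal H(\alpha(i))$, $i\geq1$, generate $\operatorname{Mod}^{1,2}(S^4)$.*

**Credit.** Barbell twists are due to Budney and Gabai [BG, §5]. Lemma 1, which we prove directly, is essentially known. Part (b) is a form of Gay's splitting move [G2], and Liu [L1, L2] has general antisymmetry and factorization results. Deducing 2-torsion from a symmetry follows [BG] and [GH]. Kosanović [K, §7] expresses barbell twists through their bar words in terms of graspers, and Proposition 2 is closely related to her formulas.

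**Conventions.** Manifolds are smooth and oriented. If $X\cong S^4$, all orientation-preserving identifications give the same isomorphism $\operatorname{Mod}(X)\cong\operatorname{Mod}(S^4)$, because this group is abelian. We use freely that homotopy implies isotopy for arcs and circles in a 4-manifold.

## 2. Definitions

**Words.** Given disjoint oriented 3-balls $\Delta_e$ in a 4-manifold, a generic path *reads* a word. It records $e^{\pm1}$, according to sign, each time it crosses the interior of $\Delta_e$.

For a word $w$ in $x,y$, let
$$n_{yx}(w)=\#\{\text{pairs consisting of a letter }y^{\pm1}\text{ and a later letter }x^{\pm1}\}\pmod 2 .$$
Free reduction does not change this number. Call $w$ *balanced* if both generators have exponent sum zero. Each then occurs an even number of times, so inserting $w$ anywhere into another word adds $n_{yx}(w)$. Hence, for balanced $w$,
$$n_{yx}(w^k)=k\,n_{yx}(w)\quad(k\in\mathbb Z),\qquad n_{yx}(gwg^{-1})=n_{yx}(w). \tag{1}$$
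In particular, $n_{yx}=1$ on every conjugate of $[x,y]^{\pm1}$, where $[x,y]=xyx^{-1}y^{-1}$.

**Spinning.** Let $K$ be a framed circle in a 4-manifold, $Q$ a disjoint 2-sphere with trivial normal bundle, and $\gamma$ an arc from $K$ to $Q$. To *spin $K$ around $Q$ along $\gamma$*, push a finger of $K$ along $\gamma$ until its tip is a pole-to-pole arc of $Q$, rotate this arc once around $Q$, and retract the finger.

Surgery on this loop of circles gives a bundle over $S^1$. Its monodromy is a mapping class of the manifold obtained by surgery on $K$. The bundle does not depend on how the framing of $K$ is extended over the loop: since $\pi_2SO(3)=0$, two extensions differ by a loop in $SO(3)$, which acts on the glued-in $D^2\times S^2$.

**The classes $\mathcal H(\alpha(i))$** ([BG, §2], [G1]). Take $K=S^1\times\{\mathrm{pt}\}\subset S^1\times S^3$, and let $Q$ bound a small 3-ball disjoint from $K$. Let $\gamma$ leave $K$, cross this ball once, run $i$ times around the $S^1$ factor, and end on $Q$. The spinning loop is $\alpha(i)$, and its monodromy is $\mathcal H(\alpha(i))$. (Budney and Gabai draw this loop as the torus it sweeps out: a thin torus containing $K$, tubed to $Q$ along $\gamma$.)

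**The class $\operatorname{wat}(\Theta)$** ([W], as described in [G2, §2]). Orient two edges $a,b$ of $\Theta$ from the first vertex to the second, and the third edge $c$ the other way. At each vertex place Borromean rings: two 2-spheres bounding disjoint balls, and a circle reading a commutator of their meridians. On each edge place a Hopf link of a 2-sphere and a circle.

Tube each Hopf sphere to a Borromean sphere at the head of its edge. Band the Hopf circles of $b$ and $c$ to the Borromean circles at their tails. One Borromean sphere $\Sigma$ remains at the first vertex, and the Hopf circle of $a$ will spin around it.

The tubed spheres bound boundary connected sums of balls. So the construction produces the following data in $S^4$:

* four disjoint 3-balls $\Delta_a,\Delta_b,\Delta_c,\Delta_s$, with $\Sigma=\partial\Delta_s$;
* three disjoint framed circles reading
$$A:\ a,\qquad B:\ v(c,s)\,b,\qquad C:\ u(a,b)\,c;$$
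* an arc $\gamma$ from $A$ to $\Sigma$ that crosses none of the balls.

Here $u$ is conjugate to $[a,b]^{\pm1}$ and $v$ to $[c,s]^{\pm1}$. The exact words depend on conventions.

Do surgery on $\partial\Delta_a,\partial\Delta_b,\partial\Delta_c$ and on $A,B,C$, while $A$ spins around $\Sigma$ along $\gamma$. The monodromy is $\operatorname{wat}(\Theta)$. To cover all conventions at once, we allow any framings and any balanced words $u(a,b)$ and $v(c,s)$, and we call the monodromy $\theta(u,v)$.

## 3. Barbell twists

In $\mathbb R^4=\mathbb R\times\mathbb R\times\mathbb C$, with coordinates $(\xi,\eta,z)$, consider the oriented lines
$$h=\mathbb R\times\{0\}\times\{1\},\qquad \ell=\{0\}\times\mathbb R\times\{-1\}.$$
We deform them, with compact support, through graphs
$$h_f=\{(\xi,0,f(\xi))\},\qquad \ell_g=\{(0,\eta,g(\eta))\},$$
framed by the coordinate directions. These graphs are disjoint exactly when $f(0)\ne g(0)$. The map $(f,g)\mapsto f(0)-g(0)$ is an affine surjection. So a loop of disjoint pairs is determined up to homotopy by the winding number of $f(0)-g(0)$.

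By isotopy extension, a loop based at $(h,\ell)$ gives a compactly supported mapping class of $E=\mathbb R^4\setminus(h\cup\ell)$. The *barbell twist* is the class given by winding number 1.

A *barbell* $(P,\gamma,Q)$ in a 4-manifold $X$ consists of two disjoint oriented 2-spheres with trivial normal bundles, and an arc $\gamma$ from $P$ to $Q$ with interior disjoint from both. The arc is called the *bar*. The model barbell consists of the oriented meridian spheres of $h$ and $\ell$, of radius $\frac12$ about $(0,0,\pm1)$, joined by a straight segment.

The manifold $E$ is an open thickening of the model barbell. A neighbourhood of any barbell can be identified with $E$, respecting all orientations. The identification is unique up to isotopy, since a twist in the framing of the bar is absorbed by rotating one sphere. Extending the barbell twist by the identity therefore defines
$$T(P,\gamma,Q)\in\operatorname{Mod}(X),$$
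an isotopy invariant of the barbell (see [BG, §5] or [L1, §1]).

Spinning $K$ around $Q$ is locally a loop of graphs $h_f$ of winding number $\pm1$, with $K$ in the role of $h$ and $Q$ as the meridian of $\ell$. The time-one map of an extending ambient isotopy is the monodromy of the surgered bundle. After surgery, the meridian of $K$ is parallel to the belt sphere $\{0\}\times S^2\subset D^2\times S^2$. Thus, extending $\gamma$ radially, we have:

> **(S)** The monodromy of spinning $K$ around $Q$ along $\gamma$ is $T(P,\gamma,Q)$ or its inverse, where $P$ is the belt sphere of the surgery on $K$.

**Lemma 1.** *Let $(P,\gamma,Q)$ be a barbell in $S^4$.*

**(a)** *Reversing the orientation of either sphere changes the sign of $T$. So does exchanging the spheres and reversing the bar.*

**(b)** *Let $W\subset S^4$ be a 3-ball with $m\ge0$ holes, with $\partial W=Q-Q_1-\dots-Q_m$. Suppose $W$ meets $P\cup\gamma$ only at the end of $\gamma$. Let $\gamma_j$ be $\gamma$ followed by an arc in $W$ to $Q_j$. Then*
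$$T(P,\gamma,Q)=\sum_{j=1}^m T(P,\gamma_j,Q_j).$$

*Proof.* (a) The maps sending $(\xi,\eta,z)$ to
$$(-\xi,\eta,\bar z),\qquad(\xi,-\eta,\bar z),\qquad(\eta,\xi,-\bar z)$$
preserve the orientation of $\mathbb R^4$. They respectively reverse $h$, reverse $\ell$, and exchange $h$ with $\ell$, so they do the same to the oriented meridians. Each conjugates $f(0)-g(0)$, and so negates the winding number.

(b) In the model, let $\Delta\subset\{\eta=0\}$ be the ball bounded by the meridian of $\ell$. Replace $\ell$ by $m$ parallel lines $\ell_j=\{\xi_j\}\times\mathbb R\times\{-1\}$ that pierce $\Delta$. Let $W_0$ be $\Delta$ minus small balls around the piercing points. The complement of $h\cup\ell_1\cup\dots\cup\ell_m$ is an open thickening of the union of the meridian of $h$, the bar, and $W_0$. We may therefore identify it with a neighbourhood of $P\cup\gamma\cup W$.

A graph $h_f$ misses all the $\ell_j$ exactly when $f(\xi_j)\neq-1$ for every $j$. As before, a loop of such graphs is determined up to homotopy by the $m$ winding numbers of the $f(\xi_j)+1$. Isotopy extension thus gives a homomorphism $\mathbb Z^m\to\operatorname{Mod}(S^4)$.

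The loop defining $T(P,\gamma,Q)$ goes around all the lines, so it has class $(1,\dots,1)$. Sliding $P$ along $h$ to $\xi=\xi_j$ and straightening $\gamma_j$ makes $(P,\gamma_j,Q_j)$ the model barbell of $h$ and $\ell_j$. Its loop is supported near $\xi=\xi_j$, so its class is the $j$-th basis vector. The formula follows. ∎

## 4. The parity formula

Let $P=\partial\Delta_x$ and $Q=\partial\Delta_y$ bound disjoint oriented 3-balls in $S^4$, and let the bar $\gamma$ read the word $w$. The pair of balls is unique up to isotopy, and $\pi_1(S^4\setminus(P\cup Q))$ is the free group $F(x,y)$. So $T(P,\gamma,Q)$ depends only on $w\in F(x,y)$. Call it $\beta(w)$.

Swinging an end of the bar once around its sphere is an isotopy of barbells, so
$$\beta(x^{\pm1}w)=\beta(w)=\beta(wy^{\pm1}). \tag{2}$$
Put $\tau=\beta(yx)$.

**Proposition 2.** *We have $2\tau=0$, and $\beta(w)=n_{yx}(w)\,\tau$ for every $w$.*

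*Proof.* First consider words with one letter of each kind. Lemma 1(b) with $m=0$ gives $\beta(1)=0$. By (2), $\beta(x^{\delta}y^{\epsilon})=0$ for all $\delta,\epsilon\in\{\pm1\}$. Reversing the orientation of a ball reverses its boundary and inverts its letter, so Lemma 1(a) gives $\beta(y^\epsilon x^\delta)=\epsilon\delta\,\tau$.

Exchanging the two spheres and reversing the bar turns the word $yx$ into $y^{-1}x^{-1}$. By Lemma 1(a) again,
$$\tau=-\beta(y^{-1}x^{-1})=-\tau .$$
Thus $2\tau=0$ and $\beta(y^\epsilon x^\delta)=\tau$.

Now let $w$ be arbitrary. Remove from $\Delta_y$ a small ball around each point where $\gamma$ crosses it, and apply Lemma 1(b) to what remains. This replaces $Q$ by the boundaries of the small balls, each of which the bar crosses once. So $\beta(w)=\sum_j\beta(w_j)$, where $w_j$ is $w$ with all its $y$-letters deleted except the $j$-th.

By Lemma 1(a), we can split $P$ in each term in the same way. Hence $\beta(w)$ is the sum of $\beta$ over all subsequences of $w$ consisting of one $x$-letter and one $y$-letter. Such a subsequence contributes $\tau$ if the $y$-letter comes first, and $0$ otherwise. ∎

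**Corollary 3.** $\mathcal H(\alpha(i))=i\,\tau$.

*Proof.* Choose a fibre $\{\mathrm{pt}\}\times S^3$ that misses the small ball $\Delta_y$ bounded by $Q$. Surgery on $K$ punctures this fibre once, turning it into a ball $\Delta_x$ bounded by the belt sphere. The bar reads $y^{\pm1}x^{\pm i}$. Apply (S) and Proposition 2. ∎

## 5. The theta class

**Proposition 4.** *For balanced words $u(a,b)$ and $v(c,s)$, the surgered manifold $X$ of §2 is diffeomorphic to $S^4$, and*
$$\theta(u,v)=n_{ba}(u)\,n_{cs}(v)\,\tau .$$

*Proof.* Join a base point to $A,B,C$ by whiskers that miss the four balls and end where the words of the circles begin. Take the whisker of $A$ to end at the initial point of $\gamma$.

*Step 1: change of basis.* Let $N$ be the result of surgery on $\partial\Delta_a,\partial\Delta_b,\partial\Delta_c$. It is the boundary of a 5-ball with three 1-handles, and $\pi_1N=F(a,b,c)$. The class of a loop is its word with $s$ deleted. Since $v$ is balanced, $A,B,C$ represent
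$$a,\qquad b,\qquad uc .$$
These elements form a free basis. It is realized by the 1-handles after we slide a foot of the third over the other two as $u$ prescribes.

Homotopy implies isotopy, so we may take each of $A,B,C$ to run once over its own handle and over no other, with the whiskers running over none. The 2-handles attached along $A,B,C$ then cancel the 1-handles. Hence $X\cong S^4$.

Let $S_A,S_B\subset N$ be the belt 3-spheres of the first two 1-handles in this new decomposition. Surgery punctures each of them once. They become disjoint 3-balls $\Delta_x,\Delta_y\subset X$, bounded by the belt spheres $P$ and $Q$ of the surgeries on $A$ and $B$. The crossings of a based loop with $S_A$ and $S_B$ spell the image of its class under
$$\varphi:F(a,b,c)\to F(x,y),\qquad a\mapsto x,\quad b\mapsto y,\quad uc\mapsto1 .$$
In particular, $\varphi(c^{-1})=u(x,y)$.

*Step 2: splitting.* By (S), $\theta(u,v)=\pm T(P,\gamma,\Sigma)$. The only surgery that affects $\Delta_s$ is the one on $B$, which pierces it at points $z_1,\dots,z_m$, one for each $s$-letter of $v$. What remains of $\Delta_s$ in $X$ is a ball with $m$ holes. Its inner boundary spheres are meridians of $B$, and so are parallel to $Q$. By Lemma 1,
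$$\theta(u,v)=\sum_{j=1}^m\pm\,T(P,\gamma_j,Q),$$
where $\gamma_j$ runs along $\gamma$, then within $\Delta_s$ towards $z_j$, and finally radially to $Q$.

*Step 3: counting.* Let $k_j$ be the exponent sum of $c$ in the part of $v$ before its $j$-th $s$-letter. View $\gamma_j$ as an arc in $N$ from $A$ to $z_j$. Close it to a based loop by returning backwards along $B$ and adding the two whiskers. The arc and the whiskers cross none of $\Delta_a,\Delta_b,\Delta_c$, so this loop represents $c^{-k_j}$. Its image under $\varphi$ is $u(x,y)^{k_j}$.

The whiskers miss $S_A\cup S_B$, and the return along $B$ misses $S_A$. Therefore $\gamma_j$ reads $u(x,y)^{k_j}$, up to a final power of $y$, which is irrelevant by (2). Proposition 2 and (1) give
$$\theta(u,v)=\sum_j n_{ba}(u^{k_j})\,\tau=\Big(\sum_j k_j\Big)\,n_{ba}(u)\,\tau .$$
Modulo 2, the sum $\sum_jk_j$ counts the pairs in $v$ consisting of a $c$-letter and a later $s$-letter. This count is $n_{cs}(v)$. ∎

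**Proof of the Theorem.** For the theta graph, $u$ and $v$ are conjugate to $[a,b]^{\pm1}$ and $[c,s]^{\pm1}$. Hence $n_{ba}(u)=n_{cs}(v)=1$. Proposition 4 and Corollary 3 give
$$\operatorname{wat}(\Theta)=\tau=\mathcal H(\alpha(1)).$$
By Proposition 2, $2\tau=0$. By Corollary 3 and the Fact, $\tau$ generates $\operatorname{Mod}^{1,2}(S^4)$. ∎
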